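# The critical Sobolev exponent in the Itô–Krylov formula for flows of measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallazzi proved Itô's formula along the marginal laws of a uniformly elliptic Itô process, for functionals whose linear derivative has two weak derivatives in $L^k$ with $k\ge d+1$. We find the exact critical exponent for a family of ellipticity classes that exhausts all such processes. It is always below $d+1$, and the formula fails at the endpoint. We also remove his continuity hypothesis on the weak derivatives and allow Sobolev regularity in time. The main tool is a sharp form of Krylov's estimate.

## 1. Results

### 1.1 Setting and known results

Let $\mathcal A$ be a compact set of symmetric positive definite $d\times d$ matrices. An *$\mathcal A$-process* is
$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,T],$$
with $X_0\in L^2$, $b$ and $\sigma$ progressively measurable, $b$ bounded, and $a=\sigma\sigma^*\in\mathcal A$. Let $\mu_t$ be the law of $X_t$, and put
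$$\mathcal L_t\varphi=\mathbf E\big[b_t\cdot\nabla\varphi(X_t)+\tfrac12a_t:D^2\varphi(X_t)\big].$$
We write $\|\mu\|_r$ for the $L^r$ norm of the density of $\mu$, with value $\infty$ if there is none. Primes on exponents denote conjugates, and $1<k<\infty$ throughout.

A *linear derivative* of $u:\mathcal P_2(\mathbb R^d)\to\mathbb R$ is a continuous function $U(\mu,x)$, of quadratic growth in $x$ uniformly on compact sets of measures, such that
$$u(\mu)-u(\tilde\mu)=\int_0^1\!\!\int U(\theta\mu+(1-\theta)\tilde\mu,x)\,(\mu-\tilde\mu)(dx)\,d\theta .$$

Cavallazzi [C, Theorem 3.3] proved that $u(\mu_t)=u(\mu_0)+\int_0^t\mathcal L_sU(\mu_s,\cdot)\,ds$ under three hypotheses:

- **(C1)** $\mu\mapsto\nabla U(\mu,\cdot)\in W^{1,k}$ is continuous, for an auxiliary metric, on measures with density in $L^{(d+1)'}$.
- **(C2)** For such measures, $\|\nabla U(\mu,\cdot)\|_{W^{1,k}}\le C(1+\|\mu\|_{k'}^\alpha)$ on compact subsets of $\mathcal P_2$.
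- **(C3)** $k\ge d+1$ and $k\ge(1+\alpha)d$.

He left Sobolev regularity in time open [C, Remark 3.15]. To my knowledge this is still the best Sobolev result. The formulas of [GPW, FTT] need classical second derivatives, and the $C^1$ formula of [BTW] identifies only a martingale part.

The exponent $d+1$ comes from Krylov's estimate [K1]:
$$\mathbf E\int_0^T|f(t,X_t)|\,dt\le C\|f\|_{L^k([0,T]\times\mathbb R^d)}.\tag{1}$$
The following is known about lowering it.

- Estimate (1) holds for some unspecified $k<d+1$ depending on the ellipticity [FS, K3].
- The sharp *elliptic* exponent (Pucci's conjecture) was found in [AIM] for $d=2$, and recently in all dimensions by Chen–Trudinger–Wang [CTW] and Hung–Wu [HW]. Another proof is reported in [L+].
- For $d=1$ and $K^{-1}\le a\le K$, Dong and Li [DL] proved the corresponding parabolic maximum principle for $k>2-c/K$ and disproved it for $k\le 2K/(K+1)$. They note that the optimal endpoint appears to be unknown even in one dimension.

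A parabolic range with the elliptic threshold is also reported in [L+]. By the example in [DL], it cannot apply to coefficients that are merely measurable in both $t$ and $x$, as ours are.

### 1.2 New results

For $0<\nu<d$ and $K>1$, let
$$\mathcal D_\nu=\Big\{a>0:\ \det a\ge(1+\nu)\Big(1-\frac\nu d\Big)^d\Big(\frac{1+\operatorname{tr}a}{d+1}\Big)^{d+1}\Big\},\qquad \mathcal E_K=\{K^{-1}I\le a\le KI\}.$$
Both sets are compact and convex, with $I$ in their interior. The factor $(1+\nu)(1-\nu/d)^d$ decreases from $1$ to $0$, so **every $\mathcal A$ lies in some $\mathcal D_\nu$**. When $d=1$, we have $\mathcal E_K=\mathcal D_\nu$ with $\nu=\frac{K-1}{K+1}$.

Call $\nu$ *admissible* for $\mathcal A$ if either

- (a) $\mathcal A\subset\mathcal D_\nu$, or
- (b) $\mathcal A\subset\mathcal E_K$ with $K\ge3$ and $\nu=d-\frac2{K+1}$.

Put $\bar\nu=\max(\nu,d/2)$, so that $\bar\nu<d$.

**Definition.** For $\alpha\ge0$ and $1<q\le\infty$, the class $\mathcal W(k,\alpha,q)$ consists of the continuous $u:[0,T]\times\mathcal P_2\to\mathbb R$ with a jointly continuous linear derivative $U(t,\mu,x)$ and the following property. For each compact $\mathcal K\subset\mathcal P_2$ there is a Borel function $G:[0,T]\to[0,\infty]$ in $L^q$ such that, for all $\mu\in\mathcal K$ with bounded density and all $s\le t$,
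$$\|\nabla U(t,\mu,\cdot)\|_{W^{1,k}}\le G(t)(1+\|\mu\|_{k'})^\alpha,\tag{W1}$$
$$|u(t,\mu)-u(s,\mu)|\le(1+\|\mu\|_{k'})^{1+\alpha}\int_s^tG.\tag{W2}$$

**Theorem A (Itô's formula).** Let $\nu$ be admissible for $\mathcal A$, and assume
$$k>1+\nu,\qquad \frac{(1+\alpha)\bar\nu}{k}+\frac1q<1 .$$
Let $X$ be an $\mathcal A$-process and $u\in\mathcal W(k,\alpha,q)$. Then the partial derivative $\partial_tu(s,\mu_s)$ exists for a.e. $s$, and for all $t$,
$$u(t,\mu_t)=u(0,\mu_0)+\int_0^t\partial_tu(s,\mu_s)\,ds+\int_0^t\mathcal L_sU(s,\mu_s,\cdot)\,ds,\tag{2}$$
with absolutely convergent integrals.

For time-independent $u$ and $q=\infty$, this contains Cavallazzi's theorem. Hypothesis (C1) is dropped, and both inequalities in (C3) are strictly weakened for every process. Section 4.2 improves his second theorem in the same way.

**Theorem B (sharpness).** Let $\mathcal A=\mathcal D_\nu$, or let $\mathcal A=\mathcal E_K$ with $K>\max(1,d-1)$ and $\nu=d\frac{K-1}{K+1}$. Put $k=\max(1+\nu,d/2)$. There are an $\mathcal A$-process and a time-independent $u$ such that $U(\mu,\cdot)$ is supported in a fixed ball, $\mu\mapsto U(\mu,\cdot)$ is bounded and continuous from $\mathcal P_2$ to $W^{2,k}$, and:

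1. if $1+\nu>d/2$, then $u(\mu_t)=t$ and $U(\mu_t,\cdot)\equiv0$ for all $t$;
2. if $1+\nu\le d/2$, then $t\mapsto u(\mu_t)$ has infinite variation.

By compact support, these examples also cover all smaller exponents. Hence:

> Formula (2) holds for all $\mathcal D_\nu$-processes and all $u\in\mathcal W(k,0,\infty)$ **if and only if** $k>\max(1+\nu,d/2)$.

For $\mathcal E_K$, the critical exponent $k_c$ equals $\frac{2K}{K+1}$ when $d=1$. For $d\ge2$, $K\ge3$ and $K>d-1$, we obtain
$$d+1-\frac{2d}{K+1}\le k_c\le d+1-\frac{2}{K+1}.$$
Thus $d+1-k_c$ has exact order $1/K$. I do not determine its exact value for $\mathcal E_K$ when $d\ge2$, and I do not claim that the dependence on $\alpha$ and $q$ is optimal in general.

**Theorem C (sharp Krylov estimate).** Let $\nu$ be admissible for $\mathcal A$, $k>1+\nu$ and $1\le m<k/\bar\nu$. Every $\mathcal A$-process, with arbitrary initial law, satisfies
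$$\int_0^T\|\mu_t\|_{k'}^m\,dt\le C(d,\nu,k,m,T,\|b\|_\infty).$$
Moreover, (1) holds for all $\mathcal D_\nu$-processes if and only if $k>1+\bar\nu$.

For $d=1$ the range is $k>\max\big(\frac32,\frac{2K}{K+1}\big)$. Estimate (1) gives the parabolic maximum principle, by Itô's formula and density in $W^{1,2}_k$. So this identifies the endpoint left open in [DL].

**Sources of ideas.** Section 2 uses the Wasserstein projection onto $\{\rho\le\lambda\}$, studied in [DMSV], and tests the equation with a transport potential as in Serre [S]. Integrating a truncated inequality over its level is a device from the theory of Burkholder functions [BM], also used in [CTW]. Section 5 uses staircase laminates [AFS], whose one-dimensional parabolic version is in [DL], and the idea of Whitney's example [W].

## 2. Higher integrability on the torus

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For a continuous probability density $p$ on $\mathbb T^d$ and $\lambda\ge2$, set
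$$Qg(x)=\min_y\big[g(y)+\tfrac12\operatorname{dist}(x,y)^2\big],\qquad \Phi_\lambda(p)=\sup_{0\le g\in C(\mathbb T^d)}\Big[\int Qg\,p-\lambda\int g\Big].$$

If $\varphi=Qg$, then $|x|^2/2-\varphi$ is convex on $\mathbb R^d$. By Alexandrov's theorem [V, Theorem 14.25], its subdifferential is differentiable a.e., with derivative $I-\nabla^2\varphi\ge0$. The distributional Hessian satisfies $D^2\varphi\le\nabla^2\varphi\,dx$.

**Lemma 1.** We have
$$0\le\Phi_\lambda(p)\le C\lambda^{-2/d}\int_{\{p>\lambda/2\}}p.\tag{3}$$
There is a maximizer $g\le d/4$. With $\varphi=Qg$ and $\Omega=\{\varphi>0\}$:

1. $\lambda|\Omega|\le\int_\Omega p$;
2. $\det(I-\nabla^2\varphi)\ge p/\lambda$ a.e.;
3. $\nabla^2\varphi=0$ and $p\le\lambda$ a.e. outside $\Omega$.

*Proof.* Averaging over a cube of volume $2/\lambda$ centred at $x$ gives $Qg(x)\le\frac\lambda2\int g+C\lambda^{-2/d}$. Use this where $p>\lambda/2$, and use $Qg\le g$ elsewhere. This proves (3).

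The function $\tilde g(y)=\max_x[Qg(x)-\frac12\operatorname{dist}(x,y)^2]$ satisfies $0\le\tilde g\le g$ and $Q\tilde g=Qg$. It is $\sqrt d$-Lipschitz, with oscillation at most $d/8$. If the functional is nonnegative at $\tilde g$, then $2\min\tilde g\le\max\tilde g$, so $\tilde g\le d/4$. Arzelà–Ascoli gives a maximizer.

1. Note that $\Omega=\{g>0\}$ and $Q[(g-\varepsilon)_+]\ge(\varphi-\varepsilon)_+$. Maximality gives $\lambda\int\min(g,\varepsilon)\le\int\min(\varphi,\varepsilon)\,p$. Divide by $\varepsilon$ and let $\varepsilon\downarrow0$.

2. Where $\varphi$ is differentiable, the minimizer defining $Qg(x)$ is unique and equals $S(x)=x-\nabla\varphi(x)$. For continuous $\eta\ge0$ we have $Q(g+\varepsilon\eta)(x)\ge\varphi(x)+\varepsilon\eta(y_\varepsilon)$, where the new minimizer $y_\varepsilon$ tends to $S(x)$. Maximality gives $\int\eta(S)p\le\lambda\int\eta$, that is, $S_\#p\le\lambda$. At an Alexandrov point, $S$ maps $B_\rho(x)$ into a closed set of volume at most $(\det(I-\nabla^2\varphi(x))+o(1))|B_\rho|$. Let $\rho\downarrow0$.

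3. We have $\nabla^2\varphi=0$ at every Alexandrov point that is a density point of $\{\varphi=0\}$. Now apply part 2. ∎

**Proposition 2.** Let $p>0$ be Lipschitz on $[0,2]\times\mathbb T^d$, with $\int p_t=1$. Suppose
$$\partial_tp=\tfrac12D^2:(ap),\qquad a(t,x)\in\mathcal D_\nu,$$
where $ap$ is measurable and is $C^2$ in $x$ with bounded derivatives. If $\nu<\nu_1<d$ and $r=1+1/\nu_1$, then
$$\int_1^2\!\!\int p^r\le C(d,\nu,\nu_1).$$

*Proof.* **Step 1: dissipation at one level.** Since the maximizers are bounded, $t\mapsto\Phi_\lambda(p_t)$ is Lipschitz. Let $\varphi$ and $\Omega$ correspond to $p_t$. The function $s\mapsto\Phi_\lambda(p_s)-\int\varphi\,p_s$ is minimal at $s=t$. So for a.e. $t$,
$$2\frac d{dt}\Phi_\lambda(p_t)=\int\varphi\,D^2:(ap)\le\int_\Omega p\;a:\nabla^2\varphi .$$
By the arithmetic–geometric mean inequality and Lemma 1(2),
$$a:(I-\nabla^2\varphi)\ge d\,(p\det a/\lambda)^{1/d}.$$
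Using also $\int_\Omega(\lambda-p)\le0$, we get
$$-2\frac d{dt}\Phi_\lambda(p_t)\ge\lambda\int_\Omega\Psi_a(p/\lambda),\tag{4}$$
where
$$\Psi_a(z)=d(\det a)^{1/d}z^{1+1/d}-(1+\operatorname{tr}a)z+1.$$

**Step 2: removing $\Omega$.** Put $\beta=(1+\nu)\frac{1+\operatorname{tr}a}{d+1}$, $w=\beta p$, and
$$F(y)=(d-\nu)y^{1+1/d}-(d+1)y+1+\nu .$$
The condition $a\in\mathcal D_\nu$ says that $(1+\nu)d(\det a)^{1/d}\ge(d-\nu)\beta^{1+1/d}$. Hence $(1+\nu)\Psi_a(z)\ge F(\beta z)$.

The function $F$ is convex, with $F(1)=0$ and $F'(1)<0$. So $F\ge0$ on $[0,1]$. Also $F(\beta)\le(1+\nu)\Psi_a(1)\le0$, so $F\le0$ on $[1,\beta]$. Outside $\Omega$ we have $w/\lambda\le\beta$ by Lemma 1(3). Therefore, almost everywhere,
$$1_\Omega F(w/\lambda)\ge1_{\{w>\lambda\}}F(w/\lambda).$$
Integrating (4) over $[s,2]$ gives
$$\lambda\int_s^2\!\!\int_{\{w>\lambda\}}F(w/\lambda)\le2(1+\nu)\,\Phi_\lambda(p_s).\tag{5}$$

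**Step 3: integrating over levels.** Since $r>1+1/d$,
$$\int_1^\infty F(y)y^{-r-1}dy=\frac{d-\nu}{r-1-\frac1d}-\frac{d+1}{r-1}+\frac{1+\nu}{r}=\frac{(d+1)\nu_1^2(\nu_1-\nu)}{(d-\nu_1)(1+\nu_1)}>0 .$$
Hence there are $c,C>0$ such that, for all $w\ge0$,
$$\int_2^\infty1_{\{w>\lambda\}}F(w/\lambda)\lambda^{r-1}d\lambda=w^r\int_1^{\max(1,w/2)}F(y)y^{-r-1}dy\ge cw^r-C.$$
Multiply (5) by $\lambda^{r-2}$ and integrate over $\lambda>2$. Using (3) and $\lambda^{-2/d}\le\lambda^{-1/d}$,
$$H(s):=\int_s^2\!\!\int p^r\le C+C\int p_s^{\,r-1/d}\le C(-H'(s))^\theta,\qquad\theta=1-\frac1{rd}.$$
The last step uses Hölder's inequality and $\int p_s^r\ge1$. Thus $(H^{1-1/\theta})'\ge c$ on $(0,2)$. Integrating over $(0,1)$ gives $H(1)\le C$. ∎

## 3. Proof of the estimate in Theorem C

It suffices to prove the following for driftless $\mathcal A$-processes on $[0,2]$:
$$\int_1^2\|\mu_t\|_r^r\,dt\le C\qquad\text{whenever }r=1+1/\nu_1,\quad\nu<\nu_1<d.\tag{6}$$

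### 3.1 Reduction to (6)

Choose $\nu_1\in(\nu,d)$ with $1+\nu_1\le k$ and $m\nu_1\le k$. Interpolation with $L^1$ gives $\|\mu\|_{k'}\le\|\mu\|_r^{r'/k}$, and $mr'/k\le r$. So (6) bounds $\int_1^2\|\mu_t\|_{k'}^m\,dt$. Applying this to $X_{\tau t}/\sqrt\tau$ gives
$$\int_\tau^{2\tau}\|\mu_t\|_{k'}^m\,dt\le C\tau^{1-md/(2k)}.$$
Since $md<2k$, we can sum over $\tau=2^{-j}T$, $j\geq 1$. This proves the estimate when $b=0$.

By duality, the estimate in its full range is equivalent to
$$\mathbf E\int_0^T|f(t,X_t)|\,dt\le C\|f\|_{L^q_tL^k_x}\qquad\Big(k>1+\nu,\ \ \frac{\bar\nu}k+\frac1q<1\Big).\tag{7}$$
For bounded $b$, the process $\sigma^*a^{-1}b$ is bounded. Girsanov's theorem gives a measure $\tilde{\mathbf P}$ under which $X$ is driftless and $d\mathbf P/d\tilde{\mathbf P}$ has all moments. Hence, for $s>1$,
$$\mathbf E\int|f(t,X_t)|\,dt\le C_s\Big(\tilde{\mathbf E}\int|f(t,X_t)|^s\,dt\Big)^{1/s}.$$
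For $s$ close to $1$, the pair $(k/s,q/s)$ is still in the range of (7). This gives (7) with drift.

### 3.2 Proof of (6) in case (a)

Let $\gamma_\varepsilon$ be the periodic heat kernel, and put
$$p^\varepsilon_t(x)=\mathbf E\gamma_\varepsilon(x-X_t),\qquad a^\varepsilon(t,x)=\mathbf E[a_t\gamma_\varepsilon(x-X_t)]/p_t^\varepsilon(x).$$
By convexity, $a^\varepsilon\in\mathcal D_\nu$. By Itô's formula, Proposition 2 applies to $p^\varepsilon$.

The $L^r(\mathbb R^d)$ norm of a nonnegative function is at most the $L^r(\mathbb T^d)$ norm of its periodization. Lower semicontinuity and Fatou's lemma now give (6) as $\varepsilon\downarrow0$.

### 3.3 Proof of (6) in case (b)

For $d=1$ this is case (a), so let $d\ge2$. Write $r'=d-1+\kappa$, so that $\kappa>\frac{2K}{K+1}\ge\frac32$.

Let $Y$ be a driftless one-dimensional $\mathcal E_K$-process with $|Y_0|\le1$, and let $h\ge0$ be periodic in space. Then
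$$\mathbf E\int_0^2h(t,Y_t)\,dt\le C\|h\|_{L^\kappa([0,2]\times\mathbb T)}.\tag{8}$$
To see this, apply the one-dimensional case of (7) to $h^se^{-s|x|}$, with both exponents equal to $\kappa/s$ and $s>1$ close to $1$. Then use Hölder's inequality and $\mathbf Ee^{s'|Y_t|}\le C$.

Let $0\le f\in C_c^\infty((0,2)\times\mathbb T^d)$ with $\|f\|_{r'}=1$. By the Evans–Krylov theory for convex uniformly parabolic equations [K2, Chapter 6], the problem
$$v_t+\tfrac12\max_{a\in\mathcal E_K}a:D^2v+f=0,\qquad v(2,\cdot)=0,$$
has a periodic $C^{1,2}$ solution. Itô's formula gives $\mathbf E\int_0^2f(t,X_t)\,dt\le\max v(0,\cdot)$. By duality and periodization, (6) follows once we show $\max v(0,\cdot)\le C$.

Write $x=(\xi,z)\in\mathbb R\times\mathbb R^{d-1}$, and set
$$V(t,\xi,y)=\max_z\big[v(t,\xi,z)-\tfrac12|z-y|^2\big].$$
Choose a Borel maximizer $Z(t,\xi,y)$. At this point, $y=Z-\nabla_zv$ and $A:=I-D_z^2v\ge0$.

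Fix $y$. Then $V$ is Lipschitz in $(t,\xi)$ and semiconvex in $\xi$. For a.e. $(t,\xi)$, comparison with the competitors $Z+s\zeta$ at $\xi+s$ gives
$$V_t=v_t,\qquad V_{\xi\xi}\ge e\cdot\big(D^2v-\operatorname{diag}(0,I)\big)e\quad\text{for every }e=(1,\zeta).$$
Every $a\in\mathcal E_K$ can be written as $a_{11}\,e\otimes e+\operatorname{diag}(0,a')$, with such an $e$ and with Schur complement $a'\ge K^{-1}I$. So
$$a:D^2v\le a_{11}V_{\xi\xi}-K^{-1}\operatorname{tr}A+dK.$$
Let $\varsigma=K$ where $V_{\xi\xi}>0$, and $\varsigma=K^{-1}$ elsewhere. Then, almost everywhere,
$$V_t+\tfrac12\varsigma V_{\xi\xi}\ge-h,$$
where
$$h(t,\xi,y)=\hat h(t,\xi,Z),\qquad\hat h=\Big(f+dK-\frac{\operatorname{tr}A}{2K}\Big)_+1_{\{A\ge0\}}.$$

Let $\xi_0\in[0,1]$ be the first coordinate of a maximum point of $v(0,\cdot)$. The equation $dY=\sqrt{\varsigma(t,Y)}\,dW$, $Y_0=\xi_0$, has a weak solution [K1, §2.6]. Apply Itô's formula to mollifications of $V$. The occupation measure of $Y$ is absolutely continuous, $V_t$ is bounded, and $V$ is semiconvex in $\xi$. So Fatou's lemma, $V(2,\cdot,y)=0$ and (8) give
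$$\max v(0,\cdot)-d\le V(0,\xi_0,y)\le\mathbf E\int_0^2h(t,Y_t,y)\,dt\le C\|h(\cdot,\cdot,y)\|_\kappa .$$

The area formula for the map $z\mapsto z-\nabla_zv$ of $\mathbb T^{d-1}$ yields
$$\int h^\kappa\,dy\le\int\hat h^\kappa\det A\,dz\le C\int(f+dK)^{\kappa+d-1}dz .$$
Integrating in $(t,\xi)$ shows that $\|h(\cdot,\cdot,y)\|_\kappa\le C$ for some $y$. This proves (6). ∎

Taking $q=k$ in (7) gives (1) for $k>1+\bar\nu$. Necessity is proved at the end of §5.1.

## 4. Itô's formula

### 4.1 Proof of Theorem A

Let $\mu_t^\varepsilon=\mu_t*\eta_\varepsilon$ for a compactly supported mollifier, with $\mu^0_t=\mu_t$. Let $\mathcal K$ be the closed convex hull of $\{\mu_t^\varepsilon:t\le T,\ 0\le\varepsilon\le1\}$. It is compact, because $|x|^2$ is uniformly integrable on it.

Take the corresponding $G$, and put $N(t)=1+\|\mu_t\|_{k'}$. Theorem C with $m=(1+\alpha)q'$ gives
$$\int_0^T(1+G)N^{1+\alpha}\,dt<\infty.\tag{9}$$
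By mollification, continuity of $u$ and $U$, and weak compactness in $L^k$, the bounds (W1) and (W2) extend to convex combinations of those $\mu_t$ with $N(t)<\infty$.

By the Radon–Nikodym theorem, there are $J,M\in L^1(0,T;L^{k'})$ with $\|J_t\|_{k'}+\|M_t\|_{k'}\le CN(t)$ such that, for a.e. $t$,
$$\mathcal L_t\varphi=\int\big(J_t\cdot\nabla\varphi+\tfrac12M_t:D^2\varphi\big)\,dx .$$
Let $\varphi$ be continuous and of quadratic growth, with $\nabla\varphi\in W^{1,k}$. The classical Itô formula for its mollifications gives, in the limit,
$$\int\varphi\,d(\mu_s-\mu_t)=\int_t^s\mathcal L_\tau\varphi\,d\tau.\tag{10}$$
The same identity holds for $\mu^\varepsilon$, with $\mathcal L^\varepsilon$ defined by $J^\varepsilon=J*\eta_\varepsilon$ and $M^\varepsilon=M*\eta_\varepsilon$.

**Step 1: differentiation in the measure.** Fix $\varepsilon\in[0,1]$ and let $S_n=\{G+N\le n\}$. Almost every $t$ is a Lebesgue point of $G$ and of $(J^\varepsilon,M^\varepsilon)$, and is both an element and a density point of some $S_n$. Fix such a $t$. For $s\in S_n$, put
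$$\varphi_s=\int_0^1U\big(s,\theta\mu^\varepsilon_s+(1-\theta)\mu^\varepsilon_t,\cdot\big)\,d\theta .$$
As $s\to t$ in $S_n$, we have $\varphi_s\to\varphi_t$ locally uniformly, and $\nabla\varphi_s$ is bounded in $W^{1,k}$. So $\nabla\varphi_s\to\nabla\varphi_t$ weakly in $W^{1,k}$. The averages of $(J^\varepsilon,M^\varepsilon)$ between $t$ and $s$ converge strongly in $L^{k'}$. By (10),
$$\lim_{S_n\ni s\to t}\frac{u(s,\mu_s^\varepsilon)-u(s,\mu_t^\varepsilon)}{s-t}=\mathcal L^\varepsilon_tU(t,\mu_t^\varepsilon,\cdot).\tag{11}$$
The right side is at most $CG(t)N(t)^{1+\alpha}$ in absolute value, with $C$ independent of $\varepsilon$.

**Step 2: absolute continuity.** Let $h_\varepsilon(t)=u(t,\mu_t^\varepsilon)$. For $\varepsilon>0$, the $L^{k'}$ norms of $\mu_t^\varepsilon$, $J_t^\varepsilon$ and $M_t^\varepsilon$ are bounded in $t$.

For $s<\tau<t$, pass from $(s,\mu^\varepsilon_s)$ to $(t,\mu^\varepsilon_t)$ through $(\tau,\mu^\varepsilon_s)$ and $(\tau,\mu^\varepsilon_t)$. By (W1), (W2) and (10),
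$$|h_\varepsilon(t)-h_\varepsilon(s)|\le C_\varepsilon\int_s^tG+C_\varepsilon G(\tau)(t-s).$$
Averaging over $\tau$ shows that $h_\varepsilon$ is absolutely continuous.

Now (11) and (W2) give $|h_\varepsilon'|\le CGN^{1+\alpha}$ a.e., uniformly in $\varepsilon$. Since $h_\varepsilon\to h_0$ pointwise, (9) shows that $h_0$ is absolutely continuous.

**Step 3: the time derivative.** Take $t$ as in Step 1 with $\varepsilon=0$, such that $h_0'(t)$ exists. By (11), as $s\to t$ in $S_n$,
$$\frac{u(s,\mu_t)-u(t,\mu_t)}{s-t}\longrightarrow h_0'(t)-\mathcal L_tU(t,\mu_t,\cdot).$$
For arbitrary $s\to t$, choose $\tilde s\in S_n$ with $|\tilde s-s|=o(|s-t|)$. Since $t$ is a Lebesgue point of $G$, (W2) gives $u(s,\mu_t)-u(\tilde s,\mu_t)=o(|s-t|)$.

So the limit holds without restriction, and $h_0'(t)=\partial_tu(t,\mu_t)+\mathcal L_tU(t,\mu_t,\cdot)$. Both terms are measurable, the first being an a.e. limit of continuous difference quotients. Both are bounded by $CGN^{1+\alpha}$. Integration gives (2). ∎

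### 4.2 An additional space variable

Let $\xi$ be a second $\mathcal A$-process, with coefficients $\hat b,\hat\sigma,\hat a$ and arbitrary initial law. Suppose that $u(t,y,\mu)$, $\partial_tu$ and the linear derivative $U(t,y,\mu,x)$ are jointly continuous, and that for each $t$ the quadratic growth of $U$ is uniform on compact sets of $(y,\mu)$.

Assume that, for each ball $B$ and compact $\mathcal K$, all $t$, and all $\mu\in\mathcal K$ with bounded density,
$$\|\nabla_yu\|_{W^{1,k_1}(B)}\le C(1+\|\mu\|_{k_1'})^{\alpha_1},\qquad\|(\nabla_xU,D_x^2U)\|_{L^{k_2}(B\times\mathbb R^d)}\le C(1+\|\mu\|_{k_2'})^{\alpha_2}.$$

**Corollary D.** Let $\nu$ be admissible, and assume
$$k_1,k_2>1+\nu,\qquad k_1>(1+\alpha_1)\bar\nu,\qquad k_2>(2+\alpha_2)\bar\nu.$$
Put $w(t,y)=u(t,y,\mu_t)$ and $\Lambda(t,y)=\partial_tu(t,y,\mu_t)+\mathcal L_tU(t,y,\mu_t,\cdot)$. Then
$$dw(t,\xi_t)=\big(\Lambda+\hat b_t\cdot\nabla w+\tfrac12\hat a_t:D^2w\big)(t,\xi_t)\,dt+\nabla w(t,\xi_t)\cdot\hat\sigma_t\,dW_t .$$

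Theorem 3.12 of [C] requires $k_1\ge\max(d+1,(1+2\alpha_1)d)$, $k_2\ge(2+\alpha_2)d$, and continuity hypotheses like (C1).

*Proof.* As above, the bounds extend to $\mu_t$. Put $N_i(t)=1+\|\mu_t\|_{k_i'}$. On each ball,
$$\|\Lambda(t)\|_{k_2}\le CN_2^{1+\alpha_2},\qquad\|w(t)\|_{W^{2,k_1}}+\|\nabla w(t)\|_{2k_1}^2\le CN_1^{\alpha_1}.$$
The second bound uses the Gagliardo–Nirenberg inequality $\|\nabla w\|_{2k_1}^2\le C\|w\|_\infty\|w\|_{W^{2,k_1}}$.

Mollify $u$ in $y$. For each $y$, the result lies in $\mathcal W(k_2,\alpha_2,\infty)$, so Theorem A gives $\partial_t(w*\eta_\varepsilon)=\Lambda*\eta_\varepsilon$. This derivative is locally in $L^1_tC_y$, and the $y$-derivatives of $w*\eta_\varepsilon$ are jointly continuous. Mollifying in time therefore shows that the classical Itô formula holds for $w*\eta_\varepsilon$.

Stop $\xi$ when it leaves a ball, and let $\varepsilon\downarrow0$. By Theorem C and Hölder's inequality, the functions
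$$N_2^{1+\alpha_2}\|\mathrm{Law}(\xi_t)\|_{k_2'}\quad\text{and}\quad N_1^{\alpha_1}\|\mathrm{Law}(\xi_t)\|_{k_1'}$$
are integrable in time. Dominated convergence gives convergence of the time integrals in $L^1$ and of the stochastic integral in $L^2$. Finally, let the radius tend to infinity. ∎

## 5. Proof of Theorem B

### 5.1 A process with critical density

Index vectors in $\mathbb R^{d+1}$ by $0,\dots,d$. The convex cone
$$\mathcal C=\{z:\ z_0>0,\ \operatorname{diag}(z_1,\dots,z_d)/z_0\in\mathcal A\}$$
has $\mathbf 1=(1,\dots,1)$ in its interior. For $0\le i\le d$, define a point $P^i\in\mathcal C$ with $P^i_i=1$, and a weight $w_i>0$, as follows.

- For $\mathcal D_\nu$, take $P^i_j=\frac{1-\nu/d}{1+\nu}$ for $j\ne i$, and $w_i=\frac{1+\nu}{(d+1)\nu}$.
- For $\mathcal E_K$, take $P^0=(1,K^{-1},\dots,K^{-1})$ and $w_0=\frac{K+1-d}{d(K-1)}$. For $i\ge1$, take $P^i_0=K^{-1}$, $P^i_j=K^{-2}$ for $j\notin\{0,i\}$, and $w_i=\frac K{d(K-1)}$.

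Put $v^i=w_i(\mathbf 1-P^i)$. In both cases, direct computation gives
$$v^i_i=0,\qquad\sum_iv^i=\mathbf 1,\qquad v^0=\beta(0,1,\dots,1)\ \text{ with }\beta>0,\qquad\sum_iw_i=r:=1+\frac1\nu .$$

**One oscillation.** Let $D_0=-2\partial_t$ and $D_j=\partial_{x_j}^2$ for $j\ge1$. Let $\chi(t,x)$ be smooth on $[0,1]\times\mathbb R^d$ with compact support, and let $h$ be smooth, $1$-periodic and of mean zero. With $H$ periodic, set
$$\begin{aligned}
&\vartheta=x_i/\varepsilon,&&\psi=\varepsilon^2\chi H(\vartheta),&&H''=h,&&\text{if }i\ge1;\\
&\vartheta=t/\varepsilon^3+x_1/\varepsilon,&&\psi=-\tfrac12\varepsilon^3\chi H(\vartheta),&&H'=h,&&\text{if }i=0.
\end{aligned}$$
Then, uniformly, $D_i\psi=\chi h(\vartheta)+O(\varepsilon)$ and $D_j\psi=O(\varepsilon)$ for $j\ne i$.

With $e_i$ the $i$-th basis vector, define $Y=v^iD_i\psi-e_i\sum_jv^i_jD_j\psi$. Then
$$\sum_jD_jY_j=0,\qquad\int Y_0\,dx=0,\qquad Y=v^i\chi h(\vartheta)+O(\varepsilon),\tag{12}$$
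$$2\partial_tY_0=\begin{cases}\partial_{x_i}^2\big(O(\varepsilon)\big),&i\ge1,\\ \Delta\big(\beta\chi h(\vartheta)+O(\varepsilon)\big),&i=0.\end{cases}\tag{13}$$
All error terms are smooth and supported in $\operatorname{supp}\chi$.

**The staircase.** Write each integer $l\ge0$ as $l=(n-1)(d+1)+i$, with $n\ge1$ and $0\le i\le d$. Put
$$z^l=(L+n-1)\mathbf 1+\sum_{j<i}v^j,\qquad y^l=nP^i+(L-1)\mathbf 1+\sum_{j<i}v^j,\qquad\theta_l=\frac n{n+w_i}.$$
Then
$$z^{l+1}=z^l+v^i,\qquad z^l=\theta_lz^{l+1}+(1-\theta_l)y^l,\qquad\prod_{j<l}\theta_j\asymp n^{-r}.$$
Fix $L$ so large that all $z^l$ and $y^l$ lie in the convex set $\mathcal C_1=\{z:z+\bar B_1\subset\mathcal C\}$.

Choose a smooth $1$-periodic function $\zeta_l$ with values in $[0,1]$ and mean $\theta_l$, such that

- $\zeta_l=1$ on an interval $I_l$ of length $(1-2^{-l-2})\theta_l$;
- $\zeta_l=0$ on an interval $I_l'$ of length $(1-\theta_l)/2$.

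Put $h_l=(\zeta_l-\theta_l)/(1-\theta_l)$. It has mean zero and is at most $1$, so $\int_0^1|h_l|\le2$.

Let $0\le\chi_0(x)\le1$ be a smooth cutoff, equal to $1$ on $E_0=[0,1]^d$ and supported in a ball $B$. Inductively, let $Y^l$ and $\vartheta_l$ be the oscillation and phase built from $(i,\chi_l,h_l,\varepsilon_l)$, and set
$$\chi_{l+1}=\chi_l\,\zeta_l(\vartheta_l),$$
$$E_{l+1}(t)=E_l(t)\cap\{\vartheta_l\in I_l+\mathbb Z\},\qquad E_l'(t)=E_l(t)\cap\{\vartheta_l\in I_l'+\mathbb Z\}.$$
Choose $\varepsilon_l$ so small that the errors in (12) and (13) are at most $2^{-l-2}$ and, for every $t\in[0,1]$,
$$\int\chi_{l+1}\,dx\le(1+2^{-l})\theta_l\int\chi_l\,dx,\qquad\int\chi_l|h_l(\vartheta_l)|\,dx\le3\int\chi_l\,dx,$$
$$|E_{l+1}(t)|\ge(1-2^{-l-1})\theta_l|E_l(t)|,\qquad|E_l'(t)|\ge\tfrac14(1-\theta_l)|E_l(t)|.$$

This is possible by periodic averaging in $x$. For fixed $t$, the phase is one coordinate divided by $\varepsilon_l$, plus a constant. The averaging is uniform in $t$, because $\chi_l$ is Lipschitz and $E_l(t)$ is a union of a bounded number of boxes. Also $\int\chi_l\,dx\ge|E_l(t)|$, which is bounded below in $t$ by induction.

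It follows that, uniformly in $t$,
$$\int\chi_l|h_l(\vartheta_l)|\,dx\le Cn^{-r},\qquad|E_l'(t)|\ge cn^{-r-1}.\tag{14}$$
Since $r>1$, the series
$$Y=\sum_lY^l,\qquad\Theta=\beta\sum_{l:\,i=0}\chi_lh_l(\vartheta_l)$$
converge in $C([0,1];L^1)$. By (13),
$$2\partial_tY_0=\Delta\Theta+\sum_{j\ge1}\partial_{x_j}^2R_j,\tag{15}$$
where the $R_j$ are continuous and supported in $\bar B$.

Telescoping gives
$$L\mathbf 1+\sum_{l<N}v^i\chi_lh_l(\vartheta_l)=(1-\chi_0)z^0+\sum_{l<N}(\chi_l-\chi_{l+1})y^l+\chi_Nz^N.$$
The right side is a convex combination of points of $\mathcal C_1$. The errors sum to at most $1/2$, so $L\mathbf 1+Y\in\mathcal C$ a.e.

Now take $l=(n-1)(d+1)+1$. On $E_l'(t)$, all earlier $\chi_j$ and $h_j(\vartheta_j)$ equal $1$, and all later $\chi_j$ vanish. So on this set $\Theta=\beta n$ and $|L\mathbf 1+Y-y^l|\le\frac12$. These sets are disjoint, and (14) yields
$$\Theta(t,\cdot)\notin L^r\quad\text{and}\quad Y_0(t,\cdot)\notin L^r\qquad\text{for every }t.\tag{16}$$

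**The process.** Take a smooth positive probability density $\rho$, equal to a constant $c_0$ near $\bar B$ and proportional to $e^{-|x|}$ far away. Put
$$b=\tfrac12\nabla\log\rho,\qquad Z=\rho\mathbf 1+\frac{c_0}LY,\qquad p=Z_0,\qquad a=\operatorname{diag}(Z_1,\dots,Z_d)/Z_0 .$$
After a change on a null set, $a\in\mathcal A$ everywhere. The drift $b$ is bounded and vanishes on $\bar B$. By (12), $p_t$ is an $L^1$-continuous family of probability densities solving
$$\partial_tp=\tfrac12D^2:(ap)-\operatorname{div}(bp).$$
By the superposition principle [F, Theorem 2.6], such a solution with bounded Borel coefficients is the flow of marginals of a weak solution of $dX=b\,dt+\sqrt a\,dW$. This gives an $\mathcal A$-process with $\mu_t=p_t\,dx$.

By (16), estimate (1) fails for this process when $k\le1+\nu$. It fails for Brownian motion started at $0$ when $k\le1+d/2$, because the heat kernel is then not in $L^{k'}([0,T]\times\mathbb R^d)$. This completes the proof of Theorem C.

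### 5.2 A Whitney-type function

**Lemma 3.** Let $1<r<\infty$, and let $\gamma:[0,T]\to L^r$ be continuous. Suppose that
$$\omega(\rho):=\sup\{|t-s|:\|\gamma_t-\gamma_s\|\le\rho\}=o(\rho)\qquad(\rho\downarrow0).$$
Then there is $F\in C^1(L^r)$ with bounded derivative such that $F(\gamma_t)=t$ and $DF(\gamma_t)=0$ for all $t$.

*Proof.* Choose a bounded, continuous, nondecreasing $e$ with $e(0)=0$ and $e(\rho)\ge\omega(\rho)/\rho$. Put $\Xi(\rho)=4\int_0^\rho e(2s)\,ds$, so that $\Xi\ge2\omega$. The norm of $L^r$ is $C^1$ away from $0$, so $\Xi(\|\cdot\|)$ is $C^1$ and Lipschitz. Set
$$\ell(t,x)=t+\Xi(\|x-\gamma_t\|),\qquad f(x)=\min_t\ell(t,x),\qquad f_N(x)=-\frac1N\log\int_0^Te^{-N\ell(t,x)}dt .$$
Since $\ell(t,\gamma_s)\ge s+|t-s|$, we have $f(\gamma_s)=s$. The functions $f_N$ are $C^1$ and uniformly Lipschitz. They converge uniformly to $f$, because the functions $\ell(\cdot,x)$ are equicontinuous.

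Let $\delta(x)$ be the distance from $x$ to the curve. The derivative $Df_N(x)$ is the average of $D_x\ell(t,x)$ under the probability measure $e^{-N(\ell(t,x)-f_N(x))}dt$. If $\|x-\gamma_s\|\le\rho$, then $\ell(t,x)\ge f(x)+|t-s|-C\rho$. So this measure gives the set $\{|t-s|\ge\tau\}$ mass at most
$$Te^{-N(\tau-C\rho-\|f_N-f\|_\infty)}.$$
Since $\Xi'(0)=0$, it follows that
$$\sup_{\delta(x)\le\rho}\|Df_N(x)\|\to0\qquad\text{as }N\to\infty\text{ and }\rho\to0.\tag{17}$$

The same formula with $\|x-\gamma_t\|$ in place of $\ell$ gives uniform approximations of $\delta$ that are $1$-Lipschitz and are $C^1$ off the curve. Composing these with scalar cutoffs gives $C^1$ functions $0\le\phi_n\le1$ with
$$\phi_n=1\text{ on }\{\delta\le2^{-n-1}\},\qquad\phi_n=0\text{ on }\{\delta\ge2^{-n}\},\qquad\|D\phi_n\|\le C2^n.$$
Choose $N_n\to\infty$ so that $g_n=f_{N_n}$ satisfies $\|g_n-f\|_\infty\le4^{-n}$, and put
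$$F_m=g_0+\sum_{n<m}\phi_n(g_{n+1}-g_n).$$
On $\{\delta\le2^{-m}\}$ we have $F_m=g_m$. On $\{2^{-n-1}\le\delta\le2^{-n}\}$ with $n<m$, we have $F_m=g_n+\phi_n(g_{n+1}-g_n)$.

So for $m'>m$, the functions $F_{m'}$ and $F_m$ agree on $\{\delta\ge2^{-m}\}$. On $\{\delta\le2^{-m}\}$, both are within $4^{-m}$ of $f$, and by (17) both have derivatives that are uniformly $o(1)$ as $m\to\infty$. Hence $F_m$ and $DF_m$ converge uniformly, and the limit has the required properties. ∎

### 5.3 The case $1+\nu>d/2$

Here $k=1+\nu=r'$. Let $\mathcal G$ be the kernel of $(1-\Delta)^{-1}$. Since $k>d/2$, we have $\mathcal G\in L^r$.

Fix $\eta\in C_c^\infty$ equal to $1$ on $\bar B$, and put $\Pi\mu=\mathcal G*(\eta\mu)$. The map $\Pi:\mathcal P_2\to L^r$ is affine. It is continuous because $x\mapsto\eta(x)\mathcal G(\cdot-x)\in L^r$ is continuous with compact support.

Let $\gamma_t=\Pi\mu_t$ for the process of §5.1. We claim that
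$$\inf_{0<|t-s|\le\tau}\frac{\|\gamma_t-\gamma_s\|_r}{|t-s|}\to\infty\qquad(\tau\downarrow0).$$
Otherwise there are $s_n\ne t_n$, both tending to some $t$, along which the difference quotients of $\gamma$ are bounded in $L^r$. By (15), these quotients converge in distributions to
$$\frac{c_0}{2L}\Big(\mathcal G*\Theta_t-\Theta_t+\sum_j\partial_{x_j}^2\mathcal G*R_j(t)\Big),$$
which must therefore lie in $L^r$. The first term is in $L^r$ by Young's inequality, and the sum is in $L^r$ by the Calderón–Zygmund inequality. Thus $\Theta_t\in L^r$, contradicting (16).

For small $T$, the claim gives $\omega(\rho)\le\rho$ on $[0,T]$, and then $\omega(\rho)=o(\rho)$. Take $F$ from Lemma 3 and put $u=F\circ\Pi$. Identifying $DF$ with an element of $L^k$, the linear derivative of $u$ is
$$U(\mu,\cdot)=\eta\,\big(\mathcal G*DF(\Pi\mu)\big).$$
It has fixed compact support, and it is bounded and continuous from $\mathcal P_2$ into $W^{2,k}\subset C_b$. By construction, $u(\mu_t)=t$ and $U(\mu_t,\cdot)=0$. Brownian rescaling gives the example for any $T$.

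### 5.4 The case $1+\nu\le d/2$

Here $d\ge3$ and $k=d/2$. Let $X=W$. Take a nonzero $0\le\phi\in C_c^\infty(\{1<|x|<2\})$, and put
$$\rho_j=2^{-j^2},\qquad g=\sum_{j\ge1}j^{-1}\phi(\cdot/\rho_j),\qquad u(\mu)=\int g\,d\mu .$$
The summands have disjoint supports, the norm $\|D^2\phi(\cdot/\rho)\|_{d/2}$ does not depend on $\rho$, and $\sum j^{-d/2}<\infty$. So $g\in C_c\cap W^{2,d/2}$.

The function $\psi(t)=\mathbf E\phi(W_t)$ satisfies $0<\psi(t)\le C\min(t,1/t)$ for $t>0$, and $u(\mu_t)=\sum_jj^{-1}\psi(t/\rho_j^2)$. This is at least $\psi(1)/j$ at $t=\rho_j^2$, and at most $C4^{-j}$ at $t=\rho_j\rho_{j+1}$. Hence $t\mapsto u(\mu_t)$ has infinite variation. ∎
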